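# Gaussian process posteriors tolerate √n outliers, and the exact limits of robust adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In nonparametric regression with $m$ adversarial outliers among $n$ observations, Castillo, Egels, Lazzarini and Szabó proved that robust posteriors contract at rate $\varepsilon_n+\sqrt{(m/n)\log n}$, where $\varepsilon_n$ is the prior mass rate. We show that for Matérn priors, stationary periodic Gaussian priors, and arbitrary mixtures within either family, the contamination term disappears when $m\le c\sqrt n$. The threshold $\sqrt n$ is sharp. We also determine, up to constants, all rates that are attainable over Sobolev and Hölder scales when both the smoothness and $m$ are unknown. This gives minimax rates without logarithmic factors and the exact price of joint adaptation. It also shows that $\sqrt{m/n}$ can be beaten adaptively on every compact range of Sobolev smoothness above $d/2$.

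## 1. Setting and previous results

Let $\mathcal X=[0,1]^d$. The clean data are i.i.d. pairs
$$Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n,$$
where $\xi_i\sim\mathcal N(0,\sigma^2)$ is independent of $X_i$. The design density is unknown and takes values in $[1/A,A]$.

An adversary, who sees the clean sample and may randomize, replaces at most $m$ pairs by arbitrary points of $\mathcal X\times\mathbb R$. We observe the resulting pairs $(\tilde X_i,\tilde Y_i)$. Put $\eta=m/n$. All $L^p$ norms refer to Lebesgue measure.

The best previous results that we know for posteriors and for Sobolev classes are those of Castillo, Egels, Lazzarini and Szabó [3].

- **Contraction.** If $\Pi(\|f-f_0\|_\infty\le\varepsilon_n)\ge e^{-n\varepsilon_n^2}$, a reweighted posterior contracts at rate $\varepsilon_n+\sqrt{\eta\log n}$ (their Theorem 1). For uniformly bounded priors, a debiased posterior contracts at rate $\varepsilon_n+\sqrt\eta$ (Theorem 4). With Matérn priors, the clean rate $n^{-\beta/(2\beta+d)}$ is thus guaranteed for $m\lesssim n^{d/(2\beta+d)}/\log n$.
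- **Minimax rate.** On bounded Sobolev balls they prove the lower bound $n^{-\beta/(2\beta+d)}+\eta^{\frac{2\beta}{2\beta+d}\vee\frac12}$ and match it up to logarithms (Theorems 7 and 8). For $\beta>d/2$, the matching procedure needs $m$ and a uniform design.
- **Adaptation.** Adapting to both $m$ and $\beta$ costs at least a polynomial factor when the range of $\beta$ includes $d/2$ and a larger value (Theorem 9).

For Lipschitz functions, Zhao and Wan [13] obtained the minimax rate $n^{-1/(d+2)}+\eta^{(d+2)/(2d+2)}$ up to logarithms.

For star-shaped classes and known $m$, Li and Neykov [7] obtain the contamination term $\sqrt\eta$. They improve it under a relative sub-Gaussian condition on increments, which narrow bumps violate. For contaminated density estimation see [8, 11]; in particular, [8] shows that joint adaptation is impossible under pointwise loss.

## 2. New results

We use the debiased posterior of Altamirano, Briol and Knoblauch [1], which is the one in [3, Theorem 4]. Let $w>0$ be $C^1$, with $w$, $y^2w(y)$ and $w'/w$ bounded. An example is $w(y)=1/(1+y^2)$. Set
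$$\ell(u,y)=w(y)(y^*-u)^2,\qquad y^*=y-\sigma^2w'(y)/w(y).$$
For a prior $\Pi$ on $C(\mathcal X)$ and a learning rate $\lambda>0$, let
$$dG(f)\propto\exp\Big\{-\lambda\sum_{i=1}^n\ell(f(\tilde X_i),\tilde Y_i)\Big\}\,d\Pi(f),\qquad N=\lambda n. \tag{1}$$
If $\Pi$ is Gaussian, then $G$ is Gaussian and explicit.

Write $\langle t\rangle=\min(|t|,1)$ and $\|g\|_*=\|\langle g\rangle\|_2$. The functional $\|\cdot\|_*$ satisfies the triangle inequality. The Rényi divergence of order $\alpha\in(0,1)$, which is the loss in [3, Theorem 1], equals
$$-(1-\alpha)^{-1}\log E\exp\{-\alpha(1-\alpha)(f-f_0)^2(X)/(2\sigma^2)\}.$$
It is therefore comparable to $\|f-f_0\|_*^2$ whenever either is small. On uniformly bounded functions, $\|\cdot\|_*\asymp\|\cdot\|_2$.

### 2.1 Contraction

For a continuous covariance kernel $K$ on $\mathcal X$, let $(\mathbb H_K,\|\cdot\|_K)$ be its reproducing kernel Hilbert space (RKHS). Define the leverage and the effective dimension by
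$$D_K(x)=\sup\{h(x)^2:\|h\|_2^2+\|h\|_K^2\le1\},\qquad D_K=\int_{\mathcal X} D_K(x)\,dx.$$
Call a family $\mathcal K$ of kernels **$L$-homogeneous** ($L\ge1$) if
$$\sup_xD_K(x)\le LD_K\quad\text{whenever }K=t_1K_1+t_2K_2,\quad K_1,K_2\in\mathcal K,\quad t_1,t_2\ge0 .$$

Lemma 9 verifies this for two families:

- all stationary periodic kernels;
- the Matérn kernels of a fixed regularity, with any amplitude and any inverse length scale $\gamma\ge1$.

We write $\Pi_K$ for the centred Gaussian law with covariance $K$, always assumed to live on $C(\mathcal X)$.

**Theorem 1.** Let $\|f_0\|_\infty\le F$. There are constants $\lambda_0,c,C>0$, depending only on $w,\sigma,F,A,L$, with the following property. Suppose $\lambda\le\lambda_0$, $N\ge1$, $N\varepsilon^2\ge1$ and
$$\Pi(\|f-f_0\|_2\le\varepsilon,\ \|f\|_\infty\le F)\ge e^{-N\varepsilon^2}. \tag{2}$$
Consider any of the following cases.

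**(a)** $\Pi$ is arbitrary, and $\zeta=\varepsilon+\sqrt\eta$.

**(b)** $\Pi$ is any mixture of laws $\Pi_K$ over an $L$-homogeneous family, $m\le c\sqrt{n/\lambda}$, and $\zeta=\varepsilon$.

**(c)** $\Pi=\Pi_K$ for one kernel in such a family, and $\zeta=\varepsilon(1+\eta\sqrt N)$.

Then, for every adversary,
$$E\int\|f-f_0\|_*^2\,dG\le C\zeta^2,\qquad E\,G(\|f-f_0\|_*>C\zeta)\le e^{-N\zeta^2}. \tag{3}$$
In cases (b) and (c), if $\zeta^2\sqrt N\le c$, the second bound also holds with $\|\cdot\|_2$ in place of $\|\cdot\|_*$.

For fixed $\lambda$ and $F\ge\|f_0\|_\infty+1$, the prior mass condition of [3] implies (2) with $\varepsilon=\varepsilon_n/\sqrt\lambda$ once $\varepsilon_n\le1$. So (a) removes the bounded-prior assumption from their Theorem 4. Parts (b) and (c) give the polynomial improvement. In (b), nothing beyond (2) is required of the mixing distribution. As in their Theorem 4, the learning rate must be small.

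**Corollary 2.**

**(i)** Take the hierarchical Matérn prior of [3, Proposition 2], with regularity $\alpha$, and a fixed small $\lambda$. Let $f_0$ be $\beta$-Hölder with $\beta\le\alpha$. Then $G$ contracts at rate $n^{-\beta/(2\beta+d)}$ whenever $m\le c\sqrt n$. Neither $\beta$ nor $m$ is used.

**(ii)** On a periodic Sobolev ball with $\beta>d/2$, and for given $m=o(n)$, a Gaussian posterior (1) contracts in $L^2$ at the minimax rate $n^{-\beta/(2\beta+d)}+\eta^{2\beta/(2\beta+d)}$, with no logarithmic factor.

For $d=1$ and $\beta=2$, part (i) raises the number of harmless outliers from order $n^{1/5}/\log n$ to order $n^{1/2}$.

The order $\sqrt n$ in Theorem 1(b) cannot be increased. Indeed, the prior constructed in (ii) for $m=0$ satisfies (2) with the clean rate on the whole Sobolev ball. By Theorem 3 below, no estimator keeps that rate when $m\gg\sqrt n$.

### 2.2 All attainable adaptive rates

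Fix $0<\underline\beta\le\bar\beta$. Take a periodized or boundary-corrected orthonormal wavelet basis $\{\psi_{jk}:j\ge0,\ k\in I_j\}$ of regularity greater than $\bar\beta$, with the scaling functions placed in level $0$. Let $P_J$ be the projection on levels $j\le J$. We use the standard bounds [6, Chapter 4]
$$|I_j|\asymp2^{jd},\quad \Big\|\sum_k|\psi_{jk}|\Big\|_\infty\lesssim2^{jd/2},\quad \|\psi_{jk}\|_1\lesssim2^{-jd/2},\quad \|P_Jf\|_\infty\lesssim\|f\|_\infty. \tag{4}$$
With $f_{jk}$ the wavelet coefficients of $f$, put
$$\|f\|_{\beta,p}=\sup_j2^{j(\beta+d/2-d/p)}\|(f_{jk})_k\|_{\ell^p}.$$

Let $\mathcal I\subset[\underline\beta,\bar\beta]\times[2,\infty]$ be nonempty. For $i=(\beta,p)\in\mathcal I$, set $\tau_i=(\beta-d/p)_+$. Assume that the nonzero values of $\tau_i$ are at least some $\tau_*>0$. This holds for every finite $\mathcal I$.

Fix $M\ge1$. For each $i=(\beta,p)$, let $\mathcal F_i$ be any class with these two properties:

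- every $f\in\mathcal F_i$ satisfies $\|f\|_{\beta,p}\vee\|f\|_\infty\le M$;
- $\mathcal F_i$ contains every one-level sum $f=\sum_kc_k\psi_{jk}$ with $\|f\|_{\beta,p}\vee\|f\|_\infty\le1/M$.

This covers Hölder balls ($p=\infty$), uniformly bounded Sobolev balls ($p=2$), including those of [3], and uniformly bounded Besov balls with $p\ge2$.

For a possibly randomized estimator $\hat f$, define
$$\mathcal R(\hat f;i,m)=\sup_{f_0\in\mathcal F_i}\ \sup_{\text{adversaries with budget }m}\big(E\|\hat f-f_0\|_2^2\big)^{1/2}.$$
Also define
$$r_i(m)=\max\Big\{n^{-\frac{\beta}{2\beta+d}},\ (m/n)^{\frac{2\tau_i+d}{2\tau_i+2d}}\Big\}.$$
Call a pair of functions $a:\mathcal I\to(0,\infty)$ and $b:\{0,\dots,n\}\to[0,\infty)$ **feasible** if
$$a(i)\ge r_i(0)\quad\text{and}\quad a(i)+b(m)\ge r_i(m)\qquad\text{for all }i,m. \tag{5}$$

**Theorem 3.** There are $c,C>0$, depending only on $d,\sigma,A,M,\underline\beta,\bar\beta,\tau_*,w$ and the basis, such that the following hold for every $n$.

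**(i)** For every estimator $\hat f$, there is a feasible pair with
$$\mathcal R(\hat f;i,m)\ge c\{a(i)+b(m)\}\quad\text{for all }i,m.$$

**(ii)** For every feasible pair, there is an explicit prior such that a draw $\hat f$ from (1), with a fixed learning rate, satisfies
$$\mathcal R(\hat f;i,m)\le C\{a(i)+b(m)\}\quad\text{for all }i,m.$$

Thus every estimator is matched or beaten, up to one constant and at all $(i,m)$ simultaneously, by a posterior of the form (1). The prior in (ii) uses $M$ and is not Gaussian. We make no claim about its computational cost.

**Corollary 4.**

**(i)** The minimax risk on $\mathcal F_i$ is of order $r_i(m)$. It is attained without knowing $m$ if $i$ is known, and without knowing $i$ if $m$ is known. On Hölder balls the contamination term is $\eta^{(2\beta+d)/(2\beta+2d)}$.

For (ii) and (iii), take $p=2$ throughout $\mathcal I$, with smallest smoothness $\beta_0\ge d/2$ and largest smoothness $\beta_1$.

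**(ii)** One posterior, using neither $\beta$ nor $m$, has
$$\mathcal R(\hat f;\beta,m)\lesssim n^{-\beta/(2\beta+d)}+\mathbf 1\{m>\sqrt n\}\,\eta^{2\beta_0/(2\beta_0+d)}. \tag{6}$$
Conversely, suppose an estimator is rate optimal at $\beta_0$ on clean data. Then its risk is $\gtrsim\eta^{2\beta_0/(2\beta_0+d)}$ for every $\beta$, once $m$ exceeds a large multiple of $\sqrt n$.

**(iii)** The price of joint adaptation is
$$\inf_{\hat f}\sup_{\beta,m}\frac{\mathcal R(\hat f;\beta,m)}{r_\beta(m)}\asymp n^\kappa,\qquad \kappa=\frac{d\beta_0(\beta_1-\beta_0)}{\beta_1(2\beta_0+d)^2}<\frac18 .$$

For $\beta_0=d/2$, the lower bound in (iii) is [3, Theorem 9] optimized over $m$. Our upper bound shows that it is sharp.

The discussion after [3, Corollary 1] concludes that $\sqrt\eta$ is optimal for adaptation over $\beta\in[d/2+\epsilon,\beta_{\max}]$ and $n^{1/2+\epsilon}\le m\le n^{3/4-\epsilon}$. For fixed $\epsilon>0$ this is not so: (6) is polynomially smaller at every point of that rectangle. Their formal statements, which involve $\beta=d/2$ itself, are unaffected.

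## 3. A basic inequality

**Lemma 5.** There are a constant $B\ge1$, depending on $w,\sigma,F$, and a function $\bar\ell$ such that:

1. $0\le\bar\ell\le\ell$, and $\bar\ell(u,y)=\ell(u,y)$ when $|u|\le F$;
2. $|\bar\ell(u,y)-\bar\ell(v,y)|\le B\langle u-v\rangle$ for all $u,v,y$;
3. for all $u$ and all $|v|\le F$,
$$B^{-1}\langle u-v\rangle^2\le E\{\bar\ell(u,v+\xi)-\bar\ell(v,v+\xi)\}\le B\langle u-v\rangle^2.$$

*Proof.* The assumptions on $w$ make $\ell_t=\sup_{|u|\le t,\,y}\ell(u,y)$ finite for each $t$. Let $p_0=\inf_{|v|\le F}P(|v+\xi|\le1)>0$. Choose $F'\ge F+1$ so that $\ell(u,y)\ge(\ell_F+1)/p_0$ whenever $|u|\ge F'$ and $|y|\le1$. In particular, $\ell_{F'}\ge(\ell_F+1)/p_0$.

Set $\bar\ell=\min(\ell,\ell_{F'})$. Property 1 is clear. The function $\bar\ell^{1/2}$ is bounded and Lipschitz in $u$, uniformly in $y$. This gives property 2.

For property 3, put $Y=v+\xi$. Gaussian integration by parts gives
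$$E\,w(Y)(Y^*-v)=E\{\xi w(Y)-\sigma^2w'(Y)\}=0.$$
If $|u|\le F'$, the expectation in property 3 therefore equals $(u-v)^2Ew(Y)\asymp\langle u-v\rangle^2$. If $|u|>F'$, then $\langle u-v\rangle=1$ and the expectation lies in $[1,\ell_{F'}]$. ∎

Only these three properties of the loss are used below. They also hold with $F=\infty$ for $\ell=\bar\ell=1-e^{-(y-u)^2/2}$, since the expectation in property 3 is then
$$(1+\sigma^2)^{-1/2}\big(1-e^{-(u-v)^2/(2+2\sigma^2)}\big).$$
With that non-conjugate loss, Theorem 1 needs only $L^2$ prior mass and no bound on $f_0$.

Fix $\lambda_0=1/(4B^3)$. For probability measures $Q,Q'$ on $C(\mathcal X)$, define
$$\mathcal E(Q)=\int\|f-f_0\|_*^2\,dQ+\frac{\mathrm{KL}(Q|\Pi)}N,$$
$$s(Q,Q')=\sup_x\iint\langle f(x)-f'(x)\rangle\,dQ(f)\,dQ'(f').$$
Note that $s\le1$. The next lemma is the usual variational argument for Gibbs posteriors [12], with each outlier charged a multiple of $s$ instead of a constant.

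**Lemma 6.** Let $\lambda\le\lambda_0$ and $c_1=1/(2AB)$. Let $Q_0$ be non-random and supported on $\{\|f\|_\infty\le F\}$, with $\mathcal E(Q_0)<\infty$. There is a function $\Xi$ of the clean data with
$$Ee^\Xi\le e^{CN\mathcal E(Q_0)}$$
such that, for every corruption and every $Q$ with $\mathrm{KL}(Q|G)<\infty$,
$$c_1N\mathcal E(Q)\le \mathrm{KL}(Q|G)+\Xi+2BN\eta\,s(Q,Q_0). \tag{7}$$
The constant $C$ does not depend on the prior.

*Proof.* Define
$$\Delta_i(f)=\bar\ell(f(X_i),Y_i)-\bar\ell(f_0(X_i),Y_i),\qquad S=\sum_i\Delta_i,\qquad \rho(f)=E\langle f(X)-f_0(X)\rangle^2.$$
By Lemma 5, $|\Delta_i|\le B$, $\rho/B\le E\Delta_i\le B\rho$ and $E\Delta_i^2\le B^2\rho$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we get $Ee^{-2\lambda\Delta_i}\le e^{-\lambda\rho/B}$. Hence
$$V=\int e^{N\rho/B-2\lambda S}\,d\Pi\qquad\text{satisfies}\qquad EV\le1.$$
The Donsker–Varadhan inequality gives
$$\frac N{2B}\int\rho\,dQ-\lambda\int S\,dQ\le\tfrac12\mathrm{KL}(Q|\Pi)+\tfrac12\log V. \tag{8}$$

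Let $\tilde L(f)=\sum_i\ell(f(\tilde X_i),\tilde Y_i)$ and $Z=\int e^{-\lambda\tilde L}d\Pi$. Then
$$\mathrm{KL}(Q|G)=\mathrm{KL}(Q|\Pi)+\lambda\int\tilde L\,dQ+\log Z,$$
$$\log Z\ge-\mathrm{KL}(Q_0|\Pi)-\lambda\int\tilde L\,dQ_0.$$
The function $\phi(x,y)=\int\bar\ell(f(x),y)\,d(Q-Q_0)(f)$ satisfies $|\phi|\le Bs(Q,Q_0)$. By property 1,
$$\int\tilde L\,d(Q-Q_0)\ge\sum_i\phi(\tilde X_i,\tilde Y_i)\ge\int S\,d(Q-Q_0)-2mB\,s(Q,Q_0).$$
Combining the last three displays,
$$\mathrm{KL}(Q|\Pi)+\lambda\int S\,dQ\le \mathrm{KL}(Q|G)+\mathrm{KL}(Q_0|\Pi)+\lambda\int S\,dQ_0+2BN\eta\,s(Q,Q_0).$$
Add (8) and use $\rho(f)\ge\|f-f_0\|_*^2/A$. This proves (7) with
$$\Xi=\mathrm{KL}(Q_0|\Pi)+\lambda\int S\,dQ_0+\tfrac12\log V.$$

The same exponential bound, applied to the i.i.d. variables $\int\Delta_i\,dQ_0$, gives $Ee^{2\lambda\int S\,dQ_0}\le e^{3NB\int\rho\,dQ_0}$. Cauchy–Schwarz now yields the bound on $Ee^\Xi$. ∎

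## 4. Gaussian priors and the proof of Theorem 1

The idea is that $m$ outliers can gain about $m^2D/n$ in the exponent from a Gaussian component of effective dimension $D$. The component itself pays about $D$ for its complexity. For $m\le c\sqrt n$, the payment exceeds the gain. For a single kernel, a related use of the posterior variance to control corruptions appears in [2].

We use Talagrand's transport inequality on Wiener space, due to Feyel and Üstünel [5]:

> If $\mathrm{KL}(Q|\Pi_K)<\infty$, there is a coupling $f=W+v$ with $f\sim Q$, $W\sim\Pi_K$, $v\in\mathbb H_K$ and $E\|v\|_K^2\le2\,\mathrm{KL}(Q|\Pi_K)$.

### 4.1 Three preliminary facts

Let $K(x,y)=\sum_j\mu_je_j(x)e_j(y)$ be the Mercer expansion, with $\mu_j>0$. Then
$$D_K(x)=\sum_j\frac{\mu_j}{1+\mu_j}e_j(x)^2,\qquad D_K=\operatorname{tr}K(I+K)^{-1}.$$

*Subadditivity.* The operator $(I+K+K')^{-1}$ is dominated by both $(I+K)^{-1}$ and $(I+K')^{-1}$. Hence
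$$D_{K+K'}\le D_K+D_{K'}. \tag{9}$$

*A sup-norm bound.* If $\sup_xD_K(x)\le LD_K$ and $h\in\mathbb H_K$, then
$$\langle\|h\|_\infty\rangle^2\le LD_K\,(\|h\|_*^2+\|h\|_K^2). \tag{10}$$
To see this, apply the definition of $D_K(x)$ to $h/(1\vee\|h\|_\infty)$, whose absolute value is at most $\langle h\rangle$.

*A decomposition.* In the transport coupling, write $W=\sum_j\sqrt{\mu_j}Z_je_j$ with independent standard normals $Z_j$. Put $q_j=N\mu_j/(1+N\mu_j)$, so that $\sum_jq_j=D_{NK}$. Define
$$h=v+\sum_jq_j\sqrt{\mu_j}Z_je_j,\qquad R=f-h=\sum_j(1-q_j)\sqrt{\mu_j}Z_je_j.$$
Then $R$ is a centred Gaussian process. We have $\|\cdot\|_{NK}^2=\|\cdot\|_K^2/N$, $q_j^2\le q_j$ and $(1-q_j)^2\mu_j\le q_j/N$. Therefore
$$E\|h\|_{NK}^2\le\frac{4\,\mathrm{KL}(Q|\Pi_K)+2D_{NK}}N,\qquad ER(x)^2\le\frac{D_{NK}(x)}N. \tag{11}$$

### 4.2 Each component pays for its effective dimension

In the rest of this section, kernels come from an $L$-homogeneous family and $N\ge1$. Write $\mathcal E_K$ for $\mathcal E$ when the prior is $\Pi_K$.

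**Lemma 7.** For every $Q$ and every $f_0$,
$$\min(D_{NK},\sqrt N)\le CN\mathcal E_K(Q),$$
where $C$ depends only on $L$.

*Proof.* We may assume $\mathcal E_K(Q)<\infty$. Let $c_0=1/(1536L)$. By continuity, choose $t\in(0,1]$ so that $K'=t^2K$ satisfies
$$D:=D_{NK'}=\min(D_{NK},c_0\sqrt N).$$
Take independent $f,f'\sim Q$, and let $Q'$ be the law of $u=t(f-f')/\sqrt2$. The same map sends $\Pi_K\otimes\Pi_K$ to $\Pi_{K'}$. So $\mathrm{KL}(Q'|\Pi_{K'})\le2\,\mathrm{KL}(Q|\Pi_K)$, and
$$\mathcal E_0:=E\|u\|_*^2+\mathrm{KL}(Q'|\Pi_{K'})/N\le4\mathcal E_K(Q).$$
It suffices to show $D\le512N\mathcal E_0$. We may assume $N\mathcal E_0\le D$.

Decompose $u=W+v=h+R$ as in Section 4.1, now for the kernel $K'$. By (11),
$$E(\|h\|_*^2+\|h\|_{NK'}^2)\le4\mathcal E_0+4D/N\le8D/N.$$
By (10), $E\langle\|h\|_\infty\rangle^2\le8LD^2/N\le1/2$. Hence the event $\Omega=\{\|h\|_\infty<1\}$ has probability at least $1/2$.

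On $\Omega$ we have $u^2\le4\langle u\rangle^2+4R^4$ pointwise, as one sees by separating the cases $|R|\le1$ and $|R|>1$. Using (11), homogeneity and the Gaussian fourth moment,
$$E[\|u\|_2^2\mathbf 1_\Omega]\le4E\|u\|_*^2+12LD^2/N^2. \tag{12}$$

In Mercer coordinates, $\sqrt{\mu_j}Z_j=u_j-v_j$. Cauchy–Schwarz gives $q_jZ_j^2\le Nu_j^2+v_j^2/\mu_j$, and so
$$\sum_jq_jZ_j^2\le N\|u\|_2^2+\|v\|_{K'}^2.$$
Since $P(|Z_j|\le1/4)\le1/5$, we have $E[Z_j^2\mathbf 1_\Omega]\ge(1/2-1/5)/16\ge1/64$. Take expectations on $\Omega$, and use (12) and $D/N\le c_0$:
$$D/64\le4N\mathcal E_0+12LD^2/N\le4N\mathcal E_0+D/128 .$$
This gives $D\le512N\mathcal E_0$. ∎

### 4.3 Control at the outliers

**Lemma 8.** Let $\Pi$ be any mixture of the laws $\Pi_K$, and put $\mathcal E^*=\mathcal E(Q)+\mathcal E(Q')$. Then, with $C$ depending only on $L$,
$$s(Q,Q')\le C\sqrt N\,(\mathcal E^*+1/N), \tag{13}$$
$$(Q\otimes Q')(\|f-f'\|_2>r)\le C(\sqrt N+r^{-2})\,\mathcal E^*\qquad(r>0). \tag{14}$$

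*Proof.* We may assume $\mathcal E^*<\infty$.

*Step 1: two components.* We first prove both bounds with $\mathcal E^*=\mathcal E_K(Q)+\mathcal E_{K'}(Q')$, for any two kernels $K,K'$ of the family.

Let $D=D_{NK}+D_{NK'}$. Take independent decompositions $f=h+R$ and $f'=h'+R'$ as in (11), and put $H=h-h'$. The formula for the RKHS norm of a sum of kernels gives
$$\|H\|_{NK+NK'}^2\le\|h\|_{NK}^2+\|h'\|_{NK'}^2.$$
Also,
$$\|H\|_*\le\|f-f_0\|_*+\|f'-f_0\|_*+\|R\|_2+\|R'\|_2.$$
So (11) yields
$$E(\|H\|_*^2+\|H\|_{NK+NK'}^2)\le C(\mathcal E^*+D/N).$$
By (9) and (10),
$$E\langle\|H\|_\infty\rangle\le C\sqrt{D(\mathcal E^*+D/N)}. \tag{15}$$
Moreover $E|R(x)-R'(x)|\le\sqrt{LD/N}$ for every $x$. Hence
$$s(Q,Q')\le C\big\{\sqrt{D\mathcal E^*}+(D+1)/\sqrt N\big\}. \tag{16}$$

Suppose $D_{NK}$ or $D_{NK'}$ exceeds $\sqrt N$. Then Lemma 7 gives $1\le C\sqrt N\mathcal E^*$, and (13) and (14) are trivial.

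Otherwise Lemma 7 gives $D\le CN\mathcal E^*$, and (13) follows from (16). In this case (15) gives $P(\|H\|_\infty\ge1)\le C\sqrt N\mathcal E^*$. Outside that event,
$$\|f-f'\|_2\le\|H\|_*+\|R\|_2+\|R'\|_2.$$
The right side has second moment at most $C\mathcal E^*$. Markov's inequality gives (14).

*Step 2: mixtures.* Write $\Pi=\int\Pi_{K_\gamma}\,d\pi(\gamma)$ and $\phi=dQ/d\Pi$. Put
$$z_\gamma=\int\phi\,d\Pi_{K_\gamma},\qquad d\pi_Q=z_\gamma\,d\pi,\qquad dQ_\gamma=z_\gamma^{-1}\phi\,d\Pi_{K_\gamma}.$$
Then $Q=\int Q_\gamma\,d\pi_Q$, and
$$\mathrm{KL}(Q|\Pi)=\mathrm{KL}(\pi_Q|\pi)+\int \mathrm{KL}(Q_\gamma|\Pi_{K_\gamma})\,d\pi_Q.$$
Consequently $\int\mathcal E_{K_\gamma}(Q_\gamma)\,d\pi_Q\le\mathcal E(Q)$.

Decompose $Q'$ in the same way. The left sides of (13) and (14) are convex in each of $Q$ and $Q'$, and the right sides are affine in $\mathcal E^*$. Integrating the bounds of Step 1 finishes the proof. ∎

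### 4.4 Proof of Theorem 1

Let $Q_0$ be $\Pi$ conditioned on the event in (2). Then $\mathcal E(Q_0)\le2\varepsilon^2$. We claim that in each case, for all $Q$,
$$2B\eta\,s(Q,Q_0)\le\tfrac{c_1}2\mathcal E(Q)+C\zeta^2. \tag{17}$$

In case (a), use $s\le1$. In case (b), use (13), $N\varepsilon^2\ge1$ and $\eta\sqrt N\le c$ with $c$ small.

In case (c), we show that
$$s(Q,Q_0)\le C\sqrt N\big\{\varepsilon\sqrt{\mathcal E(Q)}+\varepsilon^2\big\}.$$
Apply Lemma 7 to $Q_0$. Either $D_{NK}\le CN\varepsilon^2$, and the bound follows from (16), or $1\le C\sqrt N\varepsilon^2$, and it follows from $s\le1$. The arithmetic–geometric mean inequality then gives (17).

By (7) and (17),
$$\tfrac{c_1}2N\mathcal E(Q)\le \mathrm{KL}(Q|G)+\Xi+CN\zeta^2,\qquad Ee^\Xi\le e^{CN\zeta^2}. \tag{18}$$
Taking $Q=G$ and using $E\Xi\le\log Ee^\Xi$ gives the first bound in (3).

For $T\ge1$, let $\mathcal S=\{\|f-f_0\|_*>T\zeta\}$. If $G(\mathcal S)>0$, take $Q=G(\cdot\mid\mathcal S)$. Then $\mathcal E(Q)\ge T^2\zeta^2$ and $\mathrm{KL}(Q|G)=-\log G(\mathcal S)$. So (18) gives
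$$G(\mathcal S)\le\exp\{\Xi+(C-c_1T^2/2)N\zeta^2\}.$$
Taking expectations, with $T$ a large constant, proves the second bound in (3).

For the $L^2$ statement, use $\mathcal S=\{\|f-f_0\|_2>2T\zeta\}$ instead, and assume $\sqrt N\zeta^2\le T^{-2}$. Under $Q\otimes Q_0$ we have $\|f-f'\|_2>T\zeta$ almost surely. By (14), $\mathcal E(Q)\ge(c'T^2-2)\zeta^2$, where $c'>0$ depends only on $L$. The same argument now applies. ∎

## 5. Examples and the proof of Corollary 2

**Lemma 9.** Stationary periodic kernels form a $1$-homogeneous family. For fixed $\alpha,c_\alpha>0$, the Matérn kernels on $\mathcal X$ with spectral densities proportional to $(c_\alpha\gamma^2+|z|^2)^{-\alpha-d/2}$, $\gamma\ge1$, form an $L$-homogeneous family with $L=L(\alpha,c_\alpha,d)$.

*Proof.* In the periodic case, sums of kernels are stationary and both norms in the definition of $D_K(x)$ are translation invariant. So $D_K(x)$ is constant.

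In the Matérn case, put $\alpha'=\alpha+d/2$. Up to a factor depending on the amplitude, the squared RKHS norm on $\mathbb R^d$ is equivalent to
$$\gamma^{2\alpha'}\|h\|_{L^2}^2+\|h\|_{H^{\alpha'}}^2,$$
uniformly in $\gamma\ge1$. The RKHS on $\mathcal X$ consists of restrictions, with the quotient norm.

There is one linear extension operator from $\mathcal X$ to $\mathbb R^d$ that is bounded on both $L^2$ and $H^{\alpha'}$ ([9, Chapter VI] and interpolation). It is therefore bounded for all these RKHS norms, with a uniform constant. The same constant works for $K=t_1K_1+t_2K_2$, because
$$\|h\|_K^2=\min_{h=h_1+h_2}\big(\|h_1\|_{t_1K_1}^2+\|h_2\|_{t_2K_2}^2\big).$$

Let $\delta_K$ be the analogue of $D_K(x)$ with both norms taken on $\mathbb R^d$. By stationarity it does not depend on $x$. Restriction gives $D_K(x)\ge\delta_K$, and extension gives $D_K(x)\le L\delta_K$. ∎

We also need an elementary estimate. If $Z\sim\mathcal N(0,v^2)$ and $0<\delta\le v$, then
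$$-\log P(|Z-\theta|\le\delta)\le\frac{\theta^2}{2v^2}+\log\frac{3v}\delta. \tag{19}$$
Indeed, shifting the density and using symmetry gives $P(|Z-\theta|\le\delta)\ge e^{-\theta^2/(2v^2)}P(|Z|\le\delta)$. The last probability is at least $\delta/(3v)$.

*Proof of Corollary 2.* (i) The prior is a mixture of Matérn laws over $\gamma\ge1$. By [3, Proposition 2], it satisfies $\Pi(\|f-f_0\|_\infty\le\varepsilon_n)\ge e^{-n\varepsilon_n^2}$ for large $n$, with $\varepsilon_n\asymp n^{-\beta/(2\beta+d)}$. Apply Lemma 9 and Theorem 1(b).

(ii) Let $(\varphi_k)_{k\in\mathbb Z^d}$ be the real Fourier basis, in which $\varphi_{\pm k}$ are the cosine and sine of frequency $k$. Suppose $\sum_k(1+|k|)^{2\beta}f_{0,k}^2\le M^2$. Put $N=\min(\lambda_0n,\eta^{-2})$ and $J=N^{1/(2\beta+d)}$. Use the stationary prior
$$f=\sum_{1+|k|\le J}(1+|k|)^{-\beta-d/2}Z_k\varphi_k .$$

Consider the event that $|f_k-f_{0,k}|\le N^{-1/2}$ for all $k$ in this sum. By (19), minus its log-probability is at most
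$$CM^2J^d+C\sum_{1+|k|\le J}\Big(1+\log\frac J{1+|k|}\Big)\le CJ^d.$$
On this event, $\|f-f_0\|_2\le CJ^{-\beta}$ and
$$\|f\|_\infty\le\sqrt2\sum_k|f_{0,k}|+CJ^{d/2-\beta}\le F,$$
where $F$ depends only on $M,\beta,d$.

So (2) holds with $\varepsilon=CN^{-\beta/(2\beta+d)}$. We have $\eta\sqrt N\le1$, and $\varepsilon^2\sqrt N\to0$ because $\beta>d/2$. Theorem 1(c) gives the claim. ∎

## 6. Proof of Theorem 3

Write $\omega_\tau=\eta^{(2\tau+d)/(2\tau+2d)}$.

### 6.1 Lower bound

Fix an estimator and abbreviate its risk by $\mathcal R(i,m)$. For $i=(\beta,p)$, let $J_i$ be the largest integer with $2^{J_i(2\beta+d)}\le n$.

For small $c$, the functions $cn^{-1/2}\sum_k\pm\psi_{J_ik}$ belong to $\mathcal F_i$, by (4). Two such functions that differ in one sign give sample laws at Kullback–Leibler divergence at most $2Ac^2/\sigma^2$. Assouad's lemma [10, Theorem 2.12] yields
$$\mathcal R(i,0)\gtrsim(2^{J_id}/n)^{1/2}\asymp r_i(0). \tag{20}$$

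Next we use the two-point method of [4, 8, 3] to show that, for all $i,i',m$,
$$\mathcal R(i,0)+\mathcal R(i',m)\gtrsim\omega_{\tau_i}. \tag{21}$$
Assume $m\ge1$ and write $\tau=\tau_i$. Let $j\ge0$ be the least integer with $2^{-j(\tau+d)}\le\eta$. For any $k\in I_j$, put $g=c2^{-j(\tau+d/2)}\psi_{jk}$. For small $c$, (4) shows that
$$g\in\mathcal F_i,\qquad \|g\|_1\le\sigma\eta/(2A),\qquad \|g\|_2\asymp\omega_\tau .$$

The laws of one observation under $0$ and under $g$ are at total variation distance at most $A\|g\|_1/\sigma\le\eta/2$. Couple the two samples maximally, pair by pair. By Markov's inequality, they differ in at most $m$ pairs with probability at least $1/2$.

Let the truth be $0\in\mathcal F_{i'}$. The adversary draws the coupled $g$-sample conditionally on the clean data, and outputs it whenever the budget allows. On that event the estimator receives the same data in the two problems. Its two errors then sum to at least $\|g\|_2$. Taking expectations proves (21).

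For a small constant $c'$, set
$$a(i)=1\wedge\frac{\mathcal R(i,0)}{c'},\qquad b(m)=1\wedge\frac{\inf_{i'}\mathcal R(i',m)}{c'}.$$
This pair is feasible by (20) and (21). Since $\mathcal R(i,m)\ge\mathcal R(i,0)$, we have $\mathcal R(i,m)\ge c'\max\{a(i),b(m)\}$. This proves (i).

### 6.2 Upper bound

*The base prior.* Let $\Pi^\circ$ be the law of
$$f=n^{-1/2}\sum_{j\le J}\sum_{k\in I_j}2^{(J-j)(\bar\beta+d/2)}Z_{jk}\psi_{jk},$$
where $P(J=j)=2^{-j-1}$ for $j\ge0$, and the $Z_{jk}$ are independent standard normals, independent of $J$. For a large constant $F\ge M$, define
$$\mathcal H_\tau=\{f\in C(\mathcal X):\ \|f\|_\infty\le F,\ |f_{jk}|\le F2^{-j(\tau+d/2)}\text{ for all }j,k\}.$$
These sets are closed and decrease with $\tau$.

Fix $i=(\beta,p)$ and $f_0\in\mathcal F_i$. Let $\mathcal B$ be the set of $f$ spanned by the levels $j\le J_i$ such that $|f_{jk}-f_{0,jk}|\le n^{-1/2}$ on these levels. We claim that
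$$-\log\Pi^\circ(\mathcal B)\le Cn\,r_i(0)^2,\qquad \sup_{f\in\mathcal B}\|f-f_0\|_2\le Cr_i(0),\qquad \mathcal B\subset\mathcal H_{\tau_i}. \tag{22}$$

Since $p\ge2$, we have $\sum_kf_{0,jk}^2\le C2^{-2j\beta}$. Given $J=J_i$, the prior standard deviation at level $j$ is at least $c2^{-j(\beta+d/2)}$. By (19),
$$-\log\Pi^\circ(\mathcal B)\le J_i+1+C\sum_{j\le J_i}2^{jd}(1+J_i-j)\le C2^{J_id}.$$
This is the first claim. The second follows from $\|f-f_0\|_2^2\le C2^{J_id}/n+C2^{-2J_i\beta}$.

For the third claim, (4) gives $\|f\|_\infty\le\|P_{J_i}f_0\|_\infty+C2^{J_id/2}n^{-1/2}\le C$. Also $|f_{0,jk}|\le C2^{-j(\tau_i+d/2)}$. This follows from the Besov bound if $\tau_i>0$, and from the sup-norm bound and (4) if $\tau_i=0$. Finally, $n^{-1/2}\le2^{-j(\tau_i+d/2)}$ for $j\le J_i$. So (22) holds once $F$ is large.

*The penalized prior.* Take $\lambda=\lambda_0$ for this $F$. Given a feasible pair, define
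$$\operatorname{pen}(f)=\inf\{a(i')^2:\ i'\in\mathcal I,\ f\in\mathcal H_{\tau_{i'}}\},\qquad d\Pi=Z_a^{-1}e^{-\Gamma N\operatorname{pen}}\,d\Pi^\circ .$$
Here $\inf\emptyset=\infty$, $Z_a$ normalizes, and $\Gamma\ge1$ is a constant chosen below. The penalty is measurable because the sets $\mathcal H_\tau$ are closed and nested. The prior does not depend on the true $i$ or on $m$. Until $\Gamma$ is chosen, all constants are independent of it.

Let $Q_0=\Pi^\circ(\cdot\mid\mathcal B)$. On $\mathcal B$ we have $\operatorname{pen}\le a(i)^2$. By (22) and $a(i)\ge r_i(0)$,
$$-C\Gamma Na(i)^2\le\log Z_a\le0.$$
For $Q=Q_0$ and for $Q=G$,
$$\mathrm{KL}(Q|\Pi)=\mathrm{KL}(Q|\Pi^\circ)+\Gamma N\int\operatorname{pen}\,dQ+\log Z_a .$$
All posterior draws are bounded by $F$. It follows that $\mathcal E(Q_0)\le C\Gamma a(i)^2$ and
$$\mathcal E(G)\ge c\int\|f-f_0\|_2^2\,dG+\Gamma\int\operatorname{pen}\,dG-C\Gamma a(i)^2 .$$

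Put $U_1=E\int\|f-f_0\|_2^2\,dG$ and $U_2=E\int\operatorname{pen}\,dG$. Lemma 6 with $Q=G$ gives
$$U_1+\Gamma U_2\le C\{\Gamma a(i)^2+\eta\,Es(G,Q_0)\}. \tag{23}$$
In particular, $U_1$ and $U_2$ are finite.

*Interpolation.* Let $f,f'\in\mathcal H_\tau$, where $\tau=0$ or $\tau_*\le\tau\le\bar\beta$. Put $g=f-f'$ and $\theta=2\tau/(2\tau+d)$. If $\tau>0$, then (4) gives
$$\|g\|_\infty\le C\sum_j\min(2^{jd/2}\|g\|_2,\,2^{-j\tau})\le C\|g\|_2^\theta .$$
If $\tau=0$, the final bound holds because $\|g\|_\infty\le2F$.

Note that $\eta=\omega_\tau^{2-\theta}$. For $T\ge1$, separate the cases $\|g\|_2\le T\omega_\tau$ and $\|g\|_2>T\omega_\tau$. This gives
$$\eta\|g\|_\infty\le C\big(T\omega_\tau^2+\|g\|_2^2/T\big). \tag{24}$$

*Conclusion.* Let $f'\in\mathcal B$, and let $f$ satisfy $\operatorname{pen}(f)<\infty$, which holds $G$-almost surely. Since $\operatorname{pen}(f)\ge1/n>0$, there is $i'$ with $f\in\mathcal H_{\tau_{i'}}$ and $a(i')^2\le2\operatorname{pen}(f)$.

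Both $f$ and $f'$ lie in $\mathcal H_\tau$ for $\tau=\min(\tau_i,\tau_{i'})$. By feasibility,
$$\omega_\tau\le\max\{a(i),a(i')\}+b(m).$$
By (22), $\|f-f'\|_2^2\le2\|f-f_0\|_2^2+Ca(i)^2$.

Insert these two bounds in (24), and use $s(G,Q_0)\le\iint\|f-f'\|_\infty\,dG\,dQ_0$. Then (23) becomes
$$U_1+\Gamma U_2\le C_2\big\{\Gamma a(i)^2+T\big(a(i)^2+b(m)^2+U_2\big)+U_1/T\big\},$$
where $C_2\ge1$ does not depend on $T$ or $\Gamma$. Choose $T=2C_2$ and $\Gamma=C_2T$. The terms in $U_2$ cancel, and we obtain $U_1\le C\{a(i)^2+b(m)^2\}$. This proves (ii). ∎

## 7. Proof of Corollary 4

**(i)** The lower bound follows from Theorem 3(i) and (5). If $i$ is known, take $\mathcal I=\{i\}$, $a(i)=r_i(0)$ and $b(m)=r_i(m)$. If the budget $m_0$ is known, take $a(i)=r_i(m_0)$ and $b(m)=\mathbf 1\{m>m_0\}$. Both pairs are feasible.

For the other parts, put $\nu=2\beta/(2\beta+d)$, with extreme values $\nu_0\le\nu_1$ in $[1/2,1)$. Then
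$$r_\beta(m)=\max(\eta,n^{-1/2})^\nu .$$

**(ii)** The pair $a(\beta)=n^{-\nu/2}$, $b(m)=\mathbf 1\{m>\sqrt n\}\eta^{\nu_0}$ is feasible. This gives (6).

Conversely, if an estimator is rate optimal at $(\beta_0,0)$, the pair from Theorem 3(i) has $a(\beta_0)\le C'n^{-\nu_0/2}$. By (5),
$$b(m)\ge\eta^{\nu_0}-C'n^{-\nu_0/2}.$$
This is at least $\eta^{\nu_0}/2$ once $m/\sqrt n$ is large enough.

**(iii)** Define
$$\Lambda=\sup_{\beta,m}\frac{r_\beta(m)}{r_\beta(0)+r_{\beta_1}(m)}\ge\frac12.$$
Suppose an estimator satisfies $\mathcal R(\beta,m)\le\Lambda'r_\beta(m)$ everywhere. The pair from Theorem 3(i) then has $a(\beta)\lesssim\Lambda'r_\beta(0)$ and $b(m)\lesssim\Lambda'r_{\beta_1}(m)$. By (5), $\Lambda'\gtrsim\Lambda$.

Conversely, the pair $a(\beta)=2\Lambda r_\beta(0)$, $b(m)=2\Lambda r_{\beta_1}(m)$ is feasible, and $a(\beta)+b(m)\le4\Lambda r_\beta(m)$. So the price of adaptation is of order $\Lambda$.

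To compute $\Lambda$, write $\max(\eta,n^{-1/2})=n^{-t}$ with $0\le t\le1/2$. The ratio defining $\Lambda$ is of order $n$ to the power
$$\min\{\nu(1/2-t),\ (\nu_1-\nu)t\}.$$
This exponent is largest at $t=\nu/(2\nu_1)$, where it equals $\nu(\nu_1-\nu)/(2\nu_1)$. Rounding $m$ to an integer changes only constants. Since $\nu\ge1/2>\nu_1/2$, the maximum over $\nu$ is attained at $\nu_0$. Hence $\Lambda\asymp n^\kappa$ with
$$\kappa=\frac{\nu_0(\nu_1-\nu_0)}{2\nu_1}=\frac{d\beta_0(\beta_1-\beta_0)}{\beta_1(2\beta_0+d)^2}\le\frac{\nu_1}8<\frac18 . \qquad ∎$$
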